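\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\gb}{\bar g}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Adaptive Size-Exact Testing of Arbitrarily Many Moment Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a test for an arbitrary family of moment inequalities, finite or not. Any algorithm may be used to weight the inequalities, and all but a vanishing fraction of the observations serve both to choose the weights and to evaluate them. For bounded moments, the $p$-value is valid at every sample size under every null distribution, and it is exactly uniform whenever the inequalities bind. Under a Lyapunov condition, the same holds up to an error that does not depend on the number of inequalities or on the algorithm. With suitable weights, the test ignores distant inequalities and comes arbitrarily close to the Neyman--Pearson envelope against many small violations, however fast the number of inequalities grows. The method swaps a few reserve observations into the sample and conditions on the resulting path, which eliminates the unknown distribution. No covariance estimate, entropy bound, or stability condition is needed for size control.
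\end{abstract}

\section{Introduction}

A moment inequality model is usually taken to data by testing, at each candidate parameter value, whether a collection of means is nonpositive. Three things are asked of such a test. It should control size whatever the slackness of the inequalities. It should not be conservative when they bind. And it should not lose power to inequalities that are far from binding. \citet{CS} obtain all three with their refined conditional chi-squared (RCC) test. Their result is exact when the sample moments are normal with known variance, and asymptotic when the number of moments is fixed. They leave the high-dimensional case open and point to covariance estimation as the main obstacle.

Many models fall in that case. Conditional moment restrictions, stochastic dominance, and sharp identified sets in games all produce very large or infinite families of inequalities. Tests for a continuum of inequalities restrict the entropy of the family \citep{AS13}. Tests based on the largest $t$-statistic restrict the number $N$ of inequalities \citep{CCK,BSS}. The Gaussian approximation behind the latter holds for $\log N=o(n^{1/3})$ and cannot be extended further in general \citep{CCKK}.

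One can avoid such restrictions by splitting the sample: choose a combination of the inequalities on one part and test it on the other \citep{KR,Bai26}. This costs power. The natural remedy is cross-validation, in which each observation is evaluated at a combination chosen from the others. The difficulty is that the cross-validated statistic has an unknown null distribution. It need not be asymptotically normal, and it depends on the algorithm, the distribution of the data, and the slackness of every inequality.

This paper shows that every such statistic can be turned into an exact test. We call the resulting procedure the \emph{swap test}. It has the following properties.
\begin{enumerate}
\item[(a)] For any family of bounded moments and any weighting algorithm, it has level $\alpha$ in finite samples. It rejects with probability exactly $\alpha$ under every distribution at which the inequalities bind. It ignores distant inequalities if the algorithm does (Theorem \ref{thm:exact}).
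\item[(b)] For unbounded moments, validity and exactness hold asymptotically under a Lyapunov condition, uniformly over all families and all algorithms (Theorem \ref{thm:unbounded}).
\item[(c)] It detects violations at the rate of uniform convergence of the family (Theorem \ref{thm:rate}). Against many small violations its power approaches the Neyman--Pearson envelope, with no restriction on the number of inequalities (Theorem \ref{thm:dense}).
\item[(d)] The RCC test is its limit in fixed dimension for one choice of algorithm (Theorem \ref{thm:rcc}).
\end{enumerate}
To our knowledge, no earlier test that reuses the sample in this way is valid for arbitrary families, even asymptotically.

The idea comes from the RCC test and from its precursor in \citet{AlM}. Those tests can be viewed as conditioning on a ray through the vector of sample moments. The position on the ray has a known law when the inequalities bind, and slackness moves it toward acceptance. We replace the ray by a random path of \emph{data sets}, generated by exchanging observations with a small reserve. Given the path, the position of the original sample again has a known law when the inequalities bind, and slackness again moves it toward acceptance. No normal approximation is involved.

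Several ingredients are borrowed. Running a chain in both directions from a random starting position is the serial method of \citet{BC}. Importance-weighted $p$-values are studied by \citet{Harrison}. Weighting a path by comparison with its reversal goes back to \citet{Crooks} and \citet{Neal}; see also \citet{RV}. These methods work with a distribution that is specified, at least up to a constant or after conditioning on a sufficient statistic. Here the distribution is unknown and the null hypothesis consists of inequalities.

Among related tests, \citet{ZLL} and \citet{CL} calibrate cross-validated statistics under stability conditions on the algorithm. \citet{GS} calibrate repeated splits by subsampling, with pointwise asymptotic guarantees. \citet{KB} use symmetry of the data. Finite-sample valid and efficient inference on a single bounded or nonnegative mean is developed by \citet{RW}, \citet{Ming}, and \citet{ZD}. Betting tests \citep{WR} are also valid in finite samples, but they weight each observation using only earlier ones.

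The gains have a price. The swap test is randomized and requires i.i.d.\ data. The user chooses the algorithm and the size of the reserve. For bounded moments these choices do not affect size, but they do affect power. Our local power results need a reserve that is a large multiple of $\sqrt n$ or more, which is not negligible in small samples. We report no simulations.

Section 2 defines the test and studies its size. Section 3 treats nuisance parameters and confidence bounds. Section 4 studies power, and Section 5 concludes. Proofs are in the appendix.

\section{Full-Vector Inference}

Let $W_1,\dots,W_n$ be i.i.d.\ with distribution $P$ on a measurable space, and write $Pf=\int f\,dP$. Let $\{f_t:t\in T\}$ be the moment functions evaluated at a candidate parameter value. The index set $T$ is arbitrary. The hypothesis is
\begin{equation}
H_0:\quad Pf_t\le 0\quad\text{for all }t\in T.
\end{equation}
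Let $\F$ be the set of nonnegative combinations of the $f_t$. Integrals over $t$ are allowed when Fubini's theorem applies. Every $f\in\F$ has $Pf\le0$ under $H_0$, and $Pf=0$ if all inequalities bind. We assume that all suprema below are measurable.

\subsection{Test Construction}

Write $n=m+K$. The first $m$ observations form the \emph{working sample}, and the other $K$ form the \emph{reserve}. A \emph{state} is a vector $\omega=(w_1,\dots,w_m)$ of $m$ observations.

A \emph{learner} assigns to each state $\omega$ and each $i\le m$ a function $g_{i,\omega}$ with values in $[-1,1]$. It is jointly measurable, and \emph{the function $g_{i,\omega}$ does not depend on $w_i$}. Leave-one-out fitting and cross-fitting with any algorithm are learners. Define
\begin{equation}
\gb(\omega)=\frac1m\sum_{i=1}^m g_{i,\omega}(w_i),\qquad \mu_i(\omega)=Pg_{i,\omega}.
\end{equation}
Thus $\gb$ is the cross-validated moment. The means $\mu_i$ are unknown.

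A \emph{forward step} from $\omega$ takes an unused reserve observation $W'$, draws $I$ uniformly from $\{1,\dots,m\}$, and replaces $w_I$ by $W'$ with probability
\begin{equation}
\tfrac14\,\bigl(1-g_{I,\omega}(w_I)\bigr)\bigl(1+g_{I,\omega}(W')\bigr).\label{eq:swap}
\end{equation}
Otherwise the state is unchanged and $W'$ is discarded. We call the two outcomes a \emph{swap} and a \emph{hold}. A \emph{backward step} is defined in the same way with $-g$ in place of $g$. The test is computed as follows.
\begin{enumerate}
\item[Step 1.] Draw $J$ uniformly from $\{0,\dots,K\}$, and let $\omega_J$ be the working sample.
\item[Step 2.] From $\omega_J$, take $K-J$ forward steps to obtain $\omega_{J+1},\dots,\omega_K$. Starting again from $\omega_J$, take $J$ backward steps to obtain $\omega_{J-1},\dots,\omega_0$.
\item[Step 3.] Set $\rho_0=1$. If the step linking $\omega_{k-1}$ and $\omega_k$ was a swap, set $\rho_k=\rho_{k-1}$. If it was a hold, set
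\begin{equation}
\rho_k=\rho_{k-1}\,r(\omega_k),\qquad r(\omega)=\frac{3-\gb(\omega)}{3+\gb(\omega)}.\label{eq:r}
\end{equation}
\item[Step 4.] Draw $U$ uniformly from $[0,1]$, and reject $H_0$ if $p\le\alpha$, where
\begin{equation}
p=\frac{U\rho_J+\sum_{k>J}\rho_k}{\sum_{k=0}^K\rho_k}.\label{eq:p}
\end{equation}
\end{enumerate}
Collecting the parameter values that are not rejected gives a confidence set.

\subsection{Finite Sample Properties}

The next theorem is the main result. It holds for every $m,K\ge1$, every $P$, and every learner.

\begin{theorem}\label{thm:exact}
Let $\alpha\in(0,1)$ and $\eta\in[0,1/2]$.
\begin{enumerate}
\item[\textup{(a)}] If $\mu_i(\omega)\le\eta$ for all $i$ and $\omega$, then $\Pr(p\le\alpha)\le\alpha e^{3K\eta}$. In particular, if the learner takes values in $\F$, then $\Pr(p\le\alpha)\le\alpha$ under $H_0$.
\item[\textup{(b)}] If $|\mu_i(\omega)|\le\eta$ for all $i$ and $\omega$, then $\Pr(p\le\alpha)\ge\alpha e^{-3K\eta}$. In particular, if the learner takes values in $\F$ and all inequalities bind, then $p$ is exactly uniform on $[0,1]$.
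\item[\textup{(c)}] Let $T_0\subseteq T$ and $c\ge0$, and suppose $|f_t|\le1$ for $t\notin T_0$. Suppose the learner agrees with a second learner at every $(i,\omega)$ such that $\sup_{t\notin T_0}m^{-1}\sum_{l\ne i}f_t(w_l)\le-c$. Let $p^0$ be the $p$-value of the second learner, computed with the same random numbers. Then
\[
\Pr(p\ne p^0)\le\Pr\Bigl(\sup_{t\notin T_0}\frac1m\sum_{l=1}^m f_t(W_l)>-c-\frac{2K+1}{m}\Bigr).
\]
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.} (1) The three parts correspond to the three parts of Theorem 1 in \citet{CS}: validity, exactness, and irrelevance of distant inequalities. Boundedness replaces their assumptions of normality, known variance, and finite dimension.

(2) For an example of part (c), let $|f_t|\le 1$ and let $Q$ be a probability measure on $T$. Let $\psi:\R\to[0,1]$ vanish on $(-\infty,-a]$ for some $a\ge0$, and set
\begin{equation}
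g_{i,\omega}=\int\psi\Bigl(m^{-1/2}\sum_{l\ne i}f_t(w_l)\Bigr)f_t\,dQ(t).\label{eq:psilearner}
\end{equation}
This is a leave-one-out version of the smoothed indicator weights of \citet{CSz}. Part (c) applies with $c=a/\sqrt m$, where the second learner integrates over $T_0$ only. If there are $N$ other inequalities, each with $Pf_t\le-c-(2K+1)/m-x$ for some $x>0$, the bound is at most $Ne^{-mx^2/2}$.

(3) The same learner adapts to a continuum without an estimate of the contact set. Fix a null distribution $P$ for which $\{f_t\}$ is Donsker, and let $K=O(\sqrt m)$. Take $T_0=\{t:Pf_t\ge-A/\sqrt m\}$. The bound in part (c) is small for large $A$. The second learner satisfies
\[
|\mu_i(\omega)|\le\frac{A}{\sqrt m}\,Q\bigl\{t:-A/\sqrt m\le Pf_t<0\bigr\}=o(1/K).
\]
By parts (a) and (b), the rejection probability tends to $\alpha$, whatever the contact set.

(4) If the learner returns zero along the entire path, $p$ is pure noise. One may set $p=1$ in that event, which preserves validity but gives up exactness. A coin flip also has exact size, so the theorem should be read together with the power results of Section \ref{sec:power}.

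(5) The statistic $\gb$ is recomputed only after a swap. With a fixed number of cross-fitting folds, the test needs $O(K)$ fits. \qed

\subsection{A Simple Example}

The following informal calculation explains the weights. Consider one inequality, and let the learner always return the same function $g$, with $Pg=0$ and $Pg^2=\sigma^2$. A forward step tends to remove a low value of $g$ and insert a high one. By (\ref{eq:swap}), it raises $\gb$ by about $\sigma^2/(2m)$ on average. About three quarters of the steps are holds, and $\log r\approx-2\gb/3$. Hence a forward step changes $\log\rho$ by about $-\gb/2$ on average. Dividing the two rates gives
\[
\frac{d\log\rho}{d\gb}\approx-\frac{m\gb}{\sigma^2},\qquad\text{so that}\qquad \rho\approx\text{const}\cdot\exp\Bigl(-\frac{m\gb^2}{2\sigma^2}\Bigr).
\]
The weights trace out the normal density, and $p$ is close to the $p$-value of the one-sided $t$-test. About $2\sqrt m/\sigma$ steps move $\gb$ by one standard error, which is why a reserve of order $\sqrt n$ is enough. When the learner responds to the data, the path also records that response, and the weights account for it.

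\subsection{Asymptotics}

We now allow unbounded moments. A \emph{raw learner} returns functions $f_{i,\omega}\in\F$ that do not depend on $w_i$ and need not be bounded. Let $\clip(x)=\max(-1,\min(x,1))$.

\begin{theorem}\label{thm:unbounded}
Let $q>2$ and $M=m^{1/q}$, and consider any raw learner.
\begin{enumerate}
\item[\textup{(a)}] Suppose $P|f_{i,\omega}|^q\le B\le m/2$ for all $i$ and $\omega$. Use $g_{i,\omega}=\clip(f_{i,\omega}/M)$. Then $\Pr(p\le\alpha)\le\alpha e^{3BK/m}$ under $H_0$, and $\Pr(p\le\alpha)\ge\alpha e^{-3BK/m}$ if all inequalities bind.
\item[\textup{(b)}] Suppose instead that
\begin{equation}
P|f|^q\le B\,(Pf^2)^{q/2}<\infty\quad\text{for all }f\in\F.\label{eq:lyap}
\end{equation}
Set aside $n_0$ further observations, and let $\hat s(f)^2$ be the average of $f^2$ over them. Use $g_{i,\omega}=\clip\bigl(f_{i,\omega}/(M\hat s(f_{i,\omega}))\bigr)$, or zero if $\hat s(f_{i,\omega})=0$. There are $c_1,c_2>0$, depending only on $q$ and $B$, such that for $m\ge2c_1$ both bounds in part \textup{(a)} hold with $c_1$ in place of $B$, up to an additive error $m(K+1)2^Ke^{-c_2n_0}$.
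\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.} (1) Let $K/m\to0$ and $n_0/(K+\log m)\to\infty$, which is compatible with $K+n_0=o(n)$. Then the test in part (b) is asymptotically valid, and exact when the inequalities bind. This holds uniformly over all sample spaces, families, raw learners, and distributions satisfying (\ref{eq:lyap}).

(2) Condition (\ref{eq:lyap}) is the usual condition for the $t$-test of a single $f$. It follows from Assumption 1 of \citet{CS}, and it allows singular covariance matrices. Some condition on the tails is necessary \citep{BS}. \qed

\section{Subvector Inference}

Let $f=(f_1,\dots,f_k)'$ have entries in $[-1,1]$, and let $\Gamma$ be a known matrix. Consider the hypothesis
\begin{equation}
Pf\le\Gamma\delta\quad\text{for some }\delta.\label{eq:sub}
\end{equation}
By Farkas' lemma, it holds if and only if $P(h'f)\le0$ for all $h$ in the polytope
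\[
\mathcal H=\{h\ge0:\Gamma'h=0,\ \mathbf 1'h=1\}.
\]
The exact-size refinement of \citet{CS} enumerates the vertices of this polytope. A learner only has to return one point of it, for instance by solving a linear program. Theorem \ref{thm:exact} gives the following immediately.

\begin{corollary}
If the learner returns functions $h'f$ with $h\in\mathcal H$, the swap test has level $\alpha$ under \textup{(\ref{eq:sub})}, whatever the dimensions of $f$ and $\delta$. Its rejection probability is exactly $\alpha$ if $Pf=\Gamma\delta$ for some $\delta$.
\end{corollary}

This covers known coefficients, as in \citet{FSST}. It does not cover coefficients that are known only conditionally on instruments \citep{CS,ARP} or that are estimated \citep{CSS}. In those cases one can maximize the $p$-value over $\delta$, which is valid but may be conservative.

The parameter of interest is often a bound $\vartheta(P)=\sup_tPf_t$, with $|f_t|\le1$. Intersection bounds and the values of many linear programs have this form. A single path then gives a confidence bound, with no refitting across parameter values. For $b\in(-1,1)$, let $p(b)$ be given by (\ref{eq:p}) with $r$ replaced by
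\[
r_b(\omega)=\frac{4-(1+\gb(\omega))(1-b)}{4-(1-\gb(\omega))(1+b)}.
\]

\begin{corollary}\label{cor:bound}
Suppose the learner returns convex combinations of the $f_t$, and $\vartheta(P)\in(-1,1)$. Then $p(b)$ is nondecreasing in $b$, and $\hat\vartheta=\inf\{b:p(b)>\alpha\}$ satisfies $\Pr(\hat\vartheta\le\vartheta(P))\ge1-\alpha$.
\end{corollary}

\section{Power}\label{sec:power}

In this section $m\to\infty$, and both $P$ and the family of inequalities may depend on $m$.

\subsection{An Arbitrary Family}

Let $|f_t|\le1$ and let $m$ be even. Divide the positions $1,\dots,m$ into two equal folds. Let $g_{i,\omega}$ be an $f_t$ whose average over the fold not containing $i$ is within $1/m$ of the supremum. Define
\[
R_m=\E\sup_t\Bigl|\frac2m\sum_{l=1}^{m/2}f_t(W_l)-Pf_t\Bigr|.
\]

\begin{theorem}\label{thm:rate}
If $\sup_tPf_t\big/(R_m+K/m+1/K)\to\infty$, then $p\to0$ in probability.
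\end{theorem}

With $K$ of order $\sqrt n$, the detection rate is $n^{-1/2}$ for a VC family, and $\sqrt{\log N/n}$ for $N\ge2$ unstructured inequalities.

\subsection{Many Inequalities}

The next two results give sharp local power. Given a scale $M\ge1$ with $M=o(\sqrt m)$, set
\begin{equation}
\kappa=2M\sqrt m,\qquad K=\lfloor L\kappa\rfloor.\label{eq:kappa}
\end{equation}
For each fixed $L$, the reserve is $o(n)$. We write $p\simeq p'$ if, for every $\varepsilon>0$,
\[
\lim_{L\to\infty}\limsup_{m\to\infty}\Pr(|p-p'|>\varepsilon)=0.
\]
In that case $p-p'\to0$ in probability when $L$ diverges slowly enough. Let $Z$ be standard normal, with distribution function $\Phi$ and $1-\alpha$ quantile $z_{1-\alpha}$.

Let $W=(W^1,\dots,W^d)$, and consider $H_0:\E W^j\le0$ for all $j$. The dimension $d$ tends to infinity at an arbitrary rate. Fix a nonzero, nonnegative, smooth function $\psi$ with compact support. Let $m^{1/4}\le M=o(\sqrt m)$, and use
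\begin{equation}
f_{i,\omega}(w)=d^{-1/2}\sum_{j=1}^d\psi\Bigl(m^{-1/2}\sum_{l\ne i}w_l^j\Bigr)w^j,\qquad g_{i,\omega}=\clip(f_{i,\omega}/M).\label{eq:dense}
\end{equation}
Let $Y=m^{-1/2}\sum_if_{i,\omega}(w_i)$, evaluated at the working sample.

\begin{theorem}\label{thm:dense}
\begin{enumerate}
\item[\textup{(a)}] Suppose the coordinates are independent and uniformly bounded, with $\max_j|\Var(W^j)-1|\to0$. Suppose $\E W^j=\theta_j/\sqrt m$, where the $\theta_j$ are uniformly bounded, $O(\sqrt d)$ of them are nonzero, and $d^{-1/2}\sum_j\theta_j\E\psi(Z+\theta_j)\to\Delta$. Let $\sigma^2=\E[\psi(Z)^2+\psi'(Z)^2]$. Then
\[
Y\to_dN(\Delta,\sigma^2)\qquad\text{and}\qquad p\simeq1-\Phi(Y/\sigma).
\]
\item[\textup{(b)}] Let $F$ be a distribution with bounded support, mean zero, and variance one. Let $c>0$, and let $\nu$ be a probability measure on a bounded subset of $(0,\infty)$. Draw the $\theta_j$ independently, from $\nu$ with probability $c/\sqrt d$ and equal to zero otherwise. Given the $\theta_j$, let the coordinates be independent exponential tilts of $F$ with means $\theta_j/\sqrt m$. Put
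\[
v^2=\iint(e^{\theta\theta'}-1)\,d\nu(\theta)\,d\nu(\theta'),\qquad\beta^*=\Phi(cv-z_{1-\alpha}).
\]
No test with asymptotic level $\alpha$ at $F^{\otimes d}$ has limiting average power above $\beta^*$. For every $\varepsilon>0$ there are $\psi$ and $L$, not depending on $F$ or on the growth of $d$, for which the swap test has limiting average power at least $\beta^*-\varepsilon$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks.} (1) Independence is used only to compute power. With $M=m^{1/4}$, Theorem \ref{thm:unbounded}(a) makes this test uniformly asymptotically valid over all $d$ and all null distributions with $\sup_{\|a\|\le1}\E(a'W)^4\le B$. If $d=o(n)$ and the coordinates have a known bound, $M$ can be chosen so that clipping never occurs. The test is then size-exact in finite samples under arbitrary dependence.

(2) The envelope $\beta^*$ belongs to a test that knows $F$ and has to control size at a single distribution. Part (b) says that controlling size over the whole nonparametric null costs essentially nothing. Part (a) says that the effect of the randomization vanishes. Lemma \ref{lem:oracle} in the appendix extends part (a) to general learners.

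(3) A single split falls well short. Let $\nu$ be a point mass at $\theta$. Use a fraction $\lambda$ of the data to compute coordinatewise weights as in (\ref{eq:dense}), and apply a $t$-test to the rest. By the Cauchy--Schwarz inequality, the limiting noncentrality is
\[
c\,\theta\sqrt{1-\lambda}\;\frac{\E\psi(Z+\sqrt\lambda\,\theta)}{(\E\psi(Z)^2)^{1/2}}\le c\,\theta\sqrt{1-\lambda}\,e^{\lambda\theta^2/2}.
\]
For $\theta=2$ this is at most about $4.48c$, while $cv\approx7.32c$. At the 5\% level, the best such split has power about 45\% when $\beta^*$ is 80\%. \qed

\subsection{Relation to the RCC Test}

Finally, let $W$ lie in the unit ball of $\R^d$, with $d$ fixed. Consider the hypothesis that $\E W$ belongs to the cone $\C=\{x:Ax\le0\}$, where $A\ne0$.

Fix a vector $x$ and a positive definite matrix $V$. Let $\hat\mu$ be the projection of $x$ onto $\C$ in the metric $V^{-1}$, and let $\hat r$ be the rank of the active inequalities. We define a point $y$ and the RCC $p$-value in two cases.

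\emph{Case 1: $\hat r\ge2$, or $\C$ has empty interior.} Set $y=\hat\mu$. Let $p^{\rm RCC}$ be the upper tail probability of $\chi^2_{\hat r}$ at $(x-\hat\mu)'V^{-1}(x-\hat\mu)$.

\emph{Case 2: otherwise.} Remove redundant rows from $A$, and scale the others so that $a_l'Va_l=1$. Let $j$ maximize $a_j'x$, and set
\[
t=a_j'x,\qquad x_0=x-tVa_j,\qquad\tau=\min_{l\ne j}\frac{-a_l'x_0}{1-a_l'Va_j},\qquad y=x_0-\tau Va_j.
\]
Let $p^{\rm RCC}=(1-\Phi(t))/\Phi(\tau)$.

Suppose $x$ is $\sqrt n$ times the sample mean and $V$ is the sample covariance matrix. For $\alpha<1/2$, the test of \citet{CS} rejects exactly when $p^{\rm RCC}<\alpha$. In Case 2, $y$ is the origin of the ray on which they condition.

Put $\lambda(x,V)=V^{-1}(x-y)$. If $\C$ is a half-space, so that $\tau=\infty$, put $\lambda=a_1$. If $V$ is singular, put $\lambda=0$. In every case $\lambda$ is a nonnegative combination of the rows of $A$. Let $\gamma=\lambda/\sqrt{1+\|\lambda\|^2}$, and use
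\[
g_{i,\omega}(w)=\gamma\Bigl(m^{-1/2}\sum_{l\ne i}w_l,\ V_{-i}\Bigr)'w,
\]
where $V_{-i}$ is the sample covariance matrix of $(w_l)_{l\ne i}$. This learner takes values in $\F$.

\begin{theorem}\label{thm:rcc}
Let $M=1$. Suppose $\sqrt m\,\E W$ converges and $\Var(W)$ converges to a positive definite matrix $\Sigma$. Then $p\simeq p^{\rm RCC}$, where $p^{\rm RCC}$ is computed from all $n$ observations.
\end{theorem}

The swap test is never told the degrees of freedom. It recovers them, along with the refinement, from the way $\gb$ changes along the path.

\section{Conclusion}

Conditional inference for moment inequalities does not require normality, a covariance matrix, or a finite number of moments. Conditioning on a path of swaps gives a valid and size-exact test for any bounded family and any learner. With suitable learners the test adapts to slackness, approaches the power envelope in arbitrarily high dimension, and contains the RCC test as a limit. Dependent data and the exact elimination of nuisance parameters with estimated coefficients are not covered.

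\appendix

\section{Proofs for Sections 2 and 3}

\subsection{Auxiliary Lemmas}

Averaging (\ref{eq:swap}) over $I$ and $W'$ shows that a forward ($+$) or backward ($-$) step from $\omega$ is a hold with probability
\begin{equation}
H^\pm(\omega)=1-\frac1{4m}\sum_{i=1}^m\bigl(1\mp g_{i,\omega}(w_i)\bigr)\bigl(1\pm\mu_i(\omega)\bigr).\label{eq:H}
\end{equation}
Let $\iota_k$ be the position swapped between $\omega_{k-1}$ and $\omega_k$, with $\iota_k=0$ for a hold. The \emph{path} is $(\omega_0,\dots,\omega_K;\iota_1,\dots,\iota_K)$. It does not record $J$. Nor does it record the position or the reserve observation drawn at a hold.

\begin{lemma}\label{lem:path}
There is a finite measure on paths, not depending on $j$, with respect to which the path given $J=j$ has density
\[
\pi_j=\prod_{k\le j:\,\iota_k=0}H^-(\omega_k)\prod_{k>j:\,\iota_k=0}H^+(\omega_k).
\]
\end{lemma}

\begin{proof}
Fix a pattern $(\iota_1,\dots,\iota_K)$ with $s$ swaps. A path with this pattern is determined by $m+s$ values, namely the successive occupants of the $m$ positions. Given $J=j$, these are the entries of $\omega_j$ and the reserve observations used at the $s$ swaps. Hence, on this pattern, the path has a density with respect to $P^{m+s}$. The density is a product with one factor for each step.

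A hold contributes $H^-(\omega_k)$ if $k\le j$, and $H^+(\omega_k)$ if $k>j$. Now consider a swap at position $i$, with value $u$ in $\omega_{k-1}$ and value $u'$ in $\omega_k$. The two states agree elsewhere, so $g_{i,\omega_{k-1}}=g_{i,\omega_k}$. Call this function $g$. If $k>j$, the factor is $(1-g(u))(1+g(u'))/(4m)$. If $k\le j$, a backward step replaces $u'$ by $u$, and the factor is $(1+g(u'))(1-g(u))/(4m)$. The two factors are equal. Absorbing the swap factors into the dominating measure proves the lemma.
\end{proof}

\begin{lemma}\label{lem:tail}
Fix positive $\rho_0,\dots,\rho_K$ and $a\ge1$. Let $\Pr(J=j)$ be proportional to $\rho_je_j$, where $e_j\ge0$. Let $U$ be an independent uniform variable, and define $p$ by \textup{(\ref{eq:p})}. If $e_j\le ae_{j-1}$ for all $j$, then $\Pr(p\le\alpha)\le a^K\alpha$. If $e_{j-1}\le ae_j$ for all $j$, then $\Pr(p\le\alpha)\ge a^{-K}\alpha$.
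\end{lemma}

\begin{proof}
Normalize so that $\sum_j\rho_j=1$. Given $J=j$, $p$ is uniform on an interval of length $\rho_j$. These intervals tile $[0,1]$ from right to left. Thus $\phi_j=\Pr(p\le\alpha\mid J=j)$ is nondecreasing in $j$, and $\sum_j\rho_j\phi_j=\alpha$.

In the first case, $\tilde e_j=a^{-j}e_j$ is nonincreasing, and $\tilde e_j\le e_j\le a^K\tilde e_j$. By Chebyshev's association inequality,
\[
\Pr(p\le\alpha)=\frac{\sum_j\rho_je_j\phi_j}{\sum_j\rho_je_j}\le a^K\frac{\sum_j\rho_j\tilde e_j\phi_j}{\sum_j\rho_j\tilde e_j}\le a^K\alpha.
\]
The second case follows in the same way from the nondecreasing sequence $a^je_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact} and Corollary \ref{cor:bound}}

Since $J$ is uniform, Lemma \ref{lem:path} shows that $\Pr(J=j\mid\text{path})$ is proportional to $\pi_j$. The weights $\rho_j$ are functions of the path. Put $e_j=\pi_j/\rho_j$. If $\iota_j\ne0$, then $e_j=e_{j-1}$. If $\iota_j=0$, then
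\begin{equation}
e_j\,H^+(\omega_j)\,r(\omega_j)=e_{j-1}\,H^-(\omega_j).\label{eq:e}
\end{equation}
Let $a=(1+\eta)/(1-\eta)$, which is at most $e^{3\eta}$.

\emph{Part (a).} The function $H^+$ is nonincreasing in each $\mu_i$, and $H^-$ is nondecreasing. Since $\mu_i\le\eta$ and $|\gb|\le1$,
\begin{align*}
H^+&\ge\tfrac14\bigl(3+\gb-\eta(1-\gb)\bigr)\ge\tfrac14(1-\eta)(3+\gb),\\
H^-&\le\tfrac14\bigl(3-\gb+\eta(1+\gb)\bigr)\le\tfrac14(1+\eta)(3-\gb).
\end{align*}
By (\ref{eq:r}) and (\ref{eq:e}), $e_j\le ae_{j-1}$. Apply Lemma \ref{lem:tail} conditionally on the path.

\emph{Part (b).} Since $\mu_i\ge-\eta$, we also have $H^+\le\frac14(1+\eta)(3+\gb)$ and $H^-\ge\frac14(1-\eta)(3-\gb)$. Thus $e_{j-1}\le ae_j$, and Lemma \ref{lem:tail} applies again.

\emph{Part (c).} Every state on the path differs from the working sample in at most $K$ positions. Hence, for every $i$, every $t\notin T_0$, and every state on the path,
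\[
\frac1m\sum_{l\ne i}f_t(w_l)\le\frac1m\sum_{l=1}^mf_t(W_l)+\frac{2K+1}m.
\]
Outside the event in the statement, the two learners therefore agree at every state that can be reached. They produce the same path and the same weights. \qed

\begin{proof}[Proof of Corollary \ref{cor:bound}]
Let $b=\vartheta(P)$. Then $\mu_i\le b$, and (\ref{eq:H}) gives $H^+>0$ and $H^-/H^+\le r_b$. Lemma \ref{lem:tail} with $a=1$ gives $\Pr(p(b)>\alpha)\ge1-\alpha$. On this event $\hat\vartheta\le b$.

For monotonicity, note that $r_b$ increases with $b$. The normalized weights therefore increase in likelihood ratio order. The number $p(b)$ is their average of the nondecreasing function $k\mapsto1\{k>J\}+U1\{k=J\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unbounded}}

\emph{Part (a).} Since $|\clip(x)-x|\le|x|^q$, we have $|\mu_i(\omega)-Pf_{i,\omega}/M|\le B/M^q=B/m$. Apply Theorem \ref{thm:exact} with $\eta=B/m$.

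\emph{Part (b).} By H\"older's inequality and (\ref{eq:lyap}), every $f\in\F$ satisfies
\[
P(f^2\ge Pf^2/2)\ge c_0:=(2B^{2/q})^{-q/(q-2)}.
\]
Call $f$ \emph{bad} if $\hat s(f)^2<c_0Pf^2/4$. By the Chernoff bound, a fixed $f$ is bad with probability at most $e^{-c_2n_0}$, where $c_2=c_0/8$.

Consider the infeasible learner that returns zero when $f_{i,\omega}$ is bad and otherwise agrees with the given one. Conditionally on the $n_0$ extra observations, part (a) applies to it with $c_1=B(4/c_0)^{q/2}$. Its $p$-value equals the feasible one unless its path visits a state at which some $f_{i,\omega}$ is bad.

Suppose a state has density at most $b$ with respect to $P^m$. After one step its density is at most $2b$. Indeed, a hold contributes at most $b$, and a swap at each of the $m$ positions contributes at most $b/m$. So, given $J$ and the extra observations, each $\omega_k$ has density at most $2^K$. For a state drawn from $P^m$ independently of the extra observations, the probability that some $f_{i,\omega}$ is bad is at most $me^{-c_2n_0}$. A union bound over the $K+1$ states finishes the proof. \qed

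\section{Proofs for Section \ref{sec:power}}

\subsection{Proof of Theorem \ref{thm:rate}}

Write $\vartheta=\sup_tPf_t$. Along the path, the average of any $f_t$ over a fold changes by at most $4K/m$. By Markov's inequality, with probability tending to one the working sample has the following property: at every reachable state, all fold averages are within $\vartheta/8$ of their population values. Condition on such a working sample, and take $m$ so large that $1/m\le\vartheta/8$.

Every function selected along the path then has mean at least $5\vartheta/8$. Hence $\gb\ge\vartheta/2$ and $r\le e^{-2\gb/3}\le e^{-\vartheta/3}$. Also $H^+\ge1-(1-\gb)/2\ge1/2$. Therefore
\[
\E\Bigl[\sum_{k\ge J}\rho_k/\rho_J\,\Big|\,J\Bigr]\le\sum_{k\ge0}\Bigl(\frac{1+e^{-\vartheta/3}}2\Bigr)^k=O(1/\vartheta).
\]
The weights are nonincreasing, so $\sum_{k\le J}\rho_k\ge(J+1)\rho_J$. Since $1/(J+1)=O_p(1/K)$, we get $p=O_p(1/(K\vartheta))=o_p(1)$. \qed

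\subsection{Auxiliary Lemmas for Local Power}

From now on (\ref{eq:kappa}) is in force, and $C$ denotes a constant that may change from line to line. Re-index the path so that the working sample is $\omega_0$, and rescale the weights so that $\rho_0=1$. Using additional independent observations, continue each of the two runs to $K$ steps. This defines $\omega_k$ and $\rho_k$ for $|k|\le K$, independently of $J$, and
\[
p=\Bigl(U+\sum_{0<k\le K-J}\rho_k\Bigr)\Big/\sum_{-J\le k\le K-J}\rho_k.
\]

\begin{lemma}\label{lem:limit}
Let $\Lambda$ be a continuous process on $\R$ with $\int e^\Lambda<\infty$ almost surely, and put $p_\infty=\int_0^\infty e^\Lambda\big/\int_{-\infty}^\infty e^\Lambda$. Let $p'$ be a function of the data. Suppose that, for every $L$, the process $k/\kappa\mapsto\log\rho_k$ converges in distribution to $\Lambda$ uniformly on $[-L,L]$, jointly with $p'\to_dp_\infty$. Then $p\simeq p'$.
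\end{lemma}

\begin{proof}
The ratio $J/K$ converges in distribution to an independent uniform variable $U'$. By convergence of Riemann sums, $(p,p')\to_d(p_L,p_\infty)$, where
\begin{equation}
p_L=\int_0^{(1-U')L}e^\Lambda\Big/\int_{-U'L}^{(1-U')L}e^\Lambda.\label{eq:pL}
\end{equation}
As $L\to\infty$, $p_L\to p_\infty$ almost surely.
\end{proof}

Define $S(\omega)=\kappa\gb(\omega)/2$ and $\mu^*(\omega)=\max_i|\mu_i(\omega)|$. We have $\log r=-2\gb/3+O(\gb^2)$ and $H^\pm=3/4+O(|\gb|+\mu^*)$. Hence a step from $\omega$ in direction $\pm$ changes $\log\rho$ by an amount with
\begin{equation}
\text{conditional mean }\mp S(\omega)/\kappa+O\bigl(\gb^2+(\mu^*)^2\bigr)\quad\text{and conditional second moment }O(\gb^2).\label{eq:logstep}
\end{equation}

The next lemma applies to any learner. Its conditions concern the effect of resampling one observation, as in the exchangeable pair method of \citet{Stein}. Let $\omega\sim P^m$, $W'\sim P$, and a uniform index $I$ be independent. For a statistic $Y(\omega)$, let $D$ be the change in $Y$ when $w_I$ is replaced by $W'$. Put $u=Mg_{I,\omega}(w_I)$ and $u'=Mg_{I,\omega}(W')$, which have the same distribution.

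\begin{lemma}\label{lem:oracle}
Suppose the following hold.
\begin{enumerate}
\item[\textup{(i)}] $Y$ converges in distribution, $\E|S-Y|\to0$, and $\sup_\omega\mu^*(\omega)\le C/\kappa$.
\item[\textup{(ii)}] $M\to\infty$, $\E u^4=O(1)$, and $\E D^2=O(1/m)$.
\item[\textup{(iii)}] $\kappa\,\E[D\mid\omega]\to0$ and $\frac{\sqrt m}2\E[(u'-u)D\mid\omega]\to\sigma^2>0$, both in $L^1$.
\end{enumerate}
Then $p\simeq1-\Phi(Y(\omega_0)/\sigma)$.
\end{lemma}

\begin{proof}
Let $b^\pm(\omega)$ be the expected change in $Y$ in one step from $\omega$. By (\ref{eq:swap}),
\[
\kappa\,b^\pm(\omega)=\frac\kappa4\E[D\mid\omega]\pm\frac{\sqrt m}2\E[(u'-u)D\mid\omega]-\frac{\sqrt m}{2M}\E[uu'D\mid\omega].
\]
By (ii), the last term is $O(1/M)$ in $L^1$. Thus $\kappa b^\pm\to\pm\sigma^2$ in $L^1(P^m)$.

We must transfer this estimate from $P^m$ to the states on the path. We treat the forward run, since the backward run is symmetric. For large $m$ we have $\mu^*\le1/2$, and so $H^\pm\ge1/4$. Let $\rho_k^P$ be the product of $H^-/H^+$ over the holds among the first $k$ steps. Apply Lemma \ref{lem:path} to paths of length $k$, and compare the two extreme starting positions. This gives
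\[
\E[\rho_k^P\,G(\omega_k)]=\E G(\omega_0)\quad\text{for every measurable }G\ge0.
\]
Fix $A,A'>0$. Let $\zeta$ be the first $k$ with $|Y(\omega_k)|>A$ or $\rho_k^P<e^{-A'}$. Then
\begin{equation}
\E\sum_{k<\zeta\wedge K}G(\omega_k)\le Ke^{A'}\,\E G(\omega_0).\label{eq:transfer}
\end{equation}

Apply (\ref{eq:transfer}) to $|b^+-\sigma^2/\kappa|$, to $\E[D^2\mid\omega]$, and to $|S-Y|/\kappa$. In each case the right side tends to zero. The second function bounds the conditional second moment of a step of $Y$. By Doob's inequality, uniformly in $k\le\zeta\wedge K$,
\begin{equation}
Y(\omega_k)=Y(\omega_0)+\sigma^2k/\kappa+o_p(1).\label{eq:Ypath}
\end{equation}
Because $|\gb|\le1$, we have $\gb^2\le C(Y^2/\kappa^2+|S-Y|/\kappa)$. So (\ref{eq:logstep}) and Doob's inequality give, on the same range,
\begin{equation}
\log\rho_k=-Y(\omega_0)\,k/\kappa-\tfrac12\sigma^2(k/\kappa)^2+o_p(1).\label{eq:rhopath}
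\end{equation}

It remains to remove the stopping time. By (\ref{eq:H}), $|H^+-H^-|\le(|\gb|+\mu^*)/2$. Hence, uniformly in $k\le\zeta\wedge K$,
\[
|\log\rho_k^P|\le2\sum_{l<k}\bigl(|\gb(\omega_l)|+\mu^*(\omega_l)\bigr)\le4LA+2CL+o_p(1),
\]
with $C$ as in (i). Take $A'=4LA+2CL+1$. Together with (\ref{eq:Ypath}), this shows that
\[
\Pr\bigl(\zeta\le K,\ |Y(\omega_0)|\le A-\sigma^2L-1\bigr)\to0.
\]
Since $Y(\omega_0)$ is tight and $A$ is arbitrary, (\ref{eq:rhopath}) holds uniformly in $0\le k\le K$. By symmetry it holds for $|k|\le K$.

Now apply Lemma \ref{lem:limit} with $\Lambda(s)=-Y_\infty s-\sigma^2s^2/2$, where $Y_\infty$ is the limit of $Y$. For this $\Lambda$, $p_\infty=1-\Phi(Y_\infty/\sigma)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dense}}

\noindent\emph{Part (a).} We verify the conditions of Lemma \ref{lem:oracle}. All calculations are under $P^m$, and no constant depends on $d$.

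\emph{Clipping.} For fixed $(i,\omega)$, the variable $f_{i,\omega}(W)$ is a sum of $d$ independent terms bounded by $C/\sqrt d$. Its mean is at most $C/\sqrt m$ in absolute value. Hoeffding's inequality gives
\[
Pf_{i,\omega}^4\le C,\qquad P(f_{i,\omega}-Mg_{i,\omega})^2\le Ce^{-M^2/C}.
\]
Since $w_i$ is independent of $f_{i,\omega}$, the same bounds hold for the values at $w_i$. As $M\ge m^{1/4}$, we obtain $\E|S-Y|\to0$, $\mu^*\le C/\kappa$, and $\E u^4\le C$. Once $\E D^2=O(1/m)$ is shown, we may also replace $u$ and $u'$ by their unclipped values in (iii).

\emph{Expansion.} Put
\[
x_j=\frac1{\sqrt m}\sum_lw_l^j,\qquad x_j^{(i)}=x_j-\frac{w_i^j}{\sqrt m},\qquad\varsigma_j=\frac1m\sum_l(w_l^j)^2,\qquad s_j=\frac1{\sqrt m}\sum_i\psi(x_j^{(i)})w_i^j.
\]
Then $Y=d^{-1/2}\sum_js_j$, and the $s_j$ are independent. By Taylor's formula,
\[
s_j=x_j\psi(x_j)-\varsigma_j\psi'(x_j)+m^{-3/2}\sum_i(w_i^j)^3\int_0^1(1-t)\,\psi''\bigl(x_j-tw_i^j/\sqrt m\bigr)\,dt.
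\]
Thus $|s_j|\le C$. The last term is $O(m^{-1/2})$, and it changes by $O(1/m)$ when one observation is replaced. Let $\nabla_is_j$ be the change in $s_j$ when $w_i$ is replaced by $W'$. Then
\begin{equation}
\nabla_is_j=G_j\,\frac{W'^j-w_i^j}{\sqrt m}+O(1/m),\qquad G_j=\psi(x_j)+x_j\psi'(x_j)-\varsigma_j\psi''(x_j).\label{eq:nabla}
\end{equation}
Both $G_j$ and $x_jG_j$ are bounded, because $\psi$ has compact support.

\emph{Limit of $Y$.} Write $\mathcal S\psi(x)=x\psi(x)-\psi'(x)$. Gaussian integration by parts gives
\begin{equation}
\E\,\mathcal S\psi(Z+\theta)=\theta\,\E\psi(Z+\theta),\qquad\E[\mathcal S\psi(Z)^2]=\sigma^2.\label{eq:stein}
\end{equation}
We have $\E s_j=\theta_j\E\psi(x_j^{(1)})$ exactly. The Berry--Esseen theorem applies uniformly in $j$, and $\sum_j|\theta_j|=O(\sqrt d)$. Hence $\E Y\to\Delta$. Likewise, $\E s_j^2\to\sigma^2$ uniformly over the coordinates with $\theta_j=0$. The other coordinates are a vanishing fraction. The Lindeberg theorem gives $Y\to_dN(\Delta,\sigma^2)$, and (i) holds.

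\emph{Condition (ii) and the first half of (iii).} Given $I$, the variables $\nabla_Is_j$ are independent, centered, and $O(m^{-1/2})$. So $\E D^2=O(1/m)$. By (\ref{eq:nabla}),
\[
\E[\nabla_Is_j\mid\omega]=G_j(\theta_j-x_j)/m+O(1/m)=O(1/m).
\]
These variables are also independent and centered. Thus $\kappa\,\E[D\mid\omega]$ has $L^2$ norm $O(\kappa/m)=o(1)$.

\emph{The second half of (iii).} With unclipped values,
\[
\frac{\sqrt m}2\,\E[(u'-u)D\mid\omega]=\frac1{2d}\sum_{j,k}T_{jk},\qquad T_{jk}=\sqrt m\,\E\bigl[\psi(x_j^{(I)})(W'^j-w_I^j)\nabla_Is_k\mid\omega\bigr].
\]
The diagonal terms are bounded and independent. If $\theta_j=0$, exchanging $w_I$ and $W'$ gives
\[
\E T_{jj}=2\sqrt m\,\E\bigl[\psi(x_j^{(I)})(w_I^j-W'^j)s_j\bigr]=2\,\E s_j^2.
\]
Hence $(2d)^{-1}\sum_jT_{jj}\to\sigma^2$ in $L^2$.

For $j\ne k$, independence of the coordinates of $W'$ gives $T_{jk}=m^{-1}\sum_ia_{ij}b_{ik}$, where
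\[
a_{ij}=\psi(x_j^{(i)})\bigl(\theta_j/\sqrt m-w_i^j\bigr),\qquad b_{ik}=\sqrt m\,\E[\nabla_is_k\mid\omega].
\]
These are bounded, centered functions of the $j$th and $k$th coordinates of the sample, respectively. So two off-diagonal terms are orthogonal unless they involve the same pair of coordinates. For $i\ne l$, delete both observations from the arguments of $\psi$ in $a_{ij}a_{lj}$. This changes the product by $O(m^{-1/2})$ and makes its mean zero. Therefore
\[
\E T_{jk}^2=m^{-2}\sum_{i,l}\E[a_{ij}a_{lj}]\,\E[b_{ik}b_{lk}]=O(m^{-1/2}).
\]
It follows that $d^{-1}\sum_{j\ne k}T_{jk}\to0$ in $L^2$. This proves (iii), and hence part (a).

\medskip
\noindent\emph{Part (b).} Let $\Psi$ be the cumulant generating function of $F$. The tilt with mean $\theta/\sqrt m$ has parameter $t_\theta=\theta/\sqrt m+O(1/m)$. The likelihood ratio of the mixture alternative against $F^{\otimes d}$ is $\prod_j(1+cd^{-1/2}X_j)$, where
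\[
X_j=\int\exp\Bigl(t_\theta\sum_{i=1}^nW_i^j-n\Psi(t_\theta)\Bigr)d\nu(\theta)-1.
\]
Under $F^{\otimes d}$, the $X_j$ are i.i.d., centered, and at least $-1$. Since $\Psi(t)=t^2/2+O(|t|^3)$ and $n/m\to1$, we have $\E X_j^2\to v^2$ and $\E|X_j|^3=O(1)$. By Lyapunov's theorem and a Taylor expansion, the log likelihood ratio converges in distribution to $N(-c^2v^2/2,c^2v^2)$. The Neyman--Pearson lemma and Le Cam's third lemma give the bound $\beta^*$.

To approach the bound, put $\ell(x)=\int e^{\theta x-\theta^2/2}d\nu(\theta)-1$, so that $\E\ell(Z)^2=v^2$. Under the prior, at most $2c\sqrt d$ of the $\theta_j$ are nonzero with probability tending to one. By Chebyshev's inequality and (\ref{eq:stein}),
\[
d^{-1/2}\sum_j\theta_j\E\psi(Z+\theta_j)\to_p\Delta=c\,\E[\mathcal S\psi(Z)\,\ell(Z)].
\]
Part (a) applies to every sequence $(\theta_j)$ with these two properties. For fixed $L$, the limit law (\ref{eq:pL}) of $p$ depends only on $\Delta$, $\sigma$, and $L$. Passing to almost surely convergent subsequences shows that $p$ has the same limit law under the mixture. As $L\to\infty$, the limiting power therefore tends to
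\begin{equation}
\Phi\Bigl(c\,\frac{\E[\mathcal S\psi(Z)\ell(Z)]}{(\E[\mathcal S\psi(Z)^2])^{1/2}}-z_{1-\alpha}\Bigr).\label{eq:power}
\end{equation}

Finally, let $\psi^*(x)=\int\int_0^\theta e^{tx-t^2/2}\,dt\,d\nu(\theta)$. This function is smooth and positive, and $\mathcal S\psi^*=\ell$. Both $\psi^*$ and its derivative grow at most exponentially. Multiplying $\psi^*$ by smooth cutoffs gives nonnegative, compactly supported functions $\psi$ with $\mathcal S\psi(Z)\to\ell(Z)$ in $L^2$. Along these functions, (\ref{eq:power}) tends to $\beta^*$. \qed

\subsection{Proof of Theorem \ref{thm:rcc}}

\emph{Step 1: geometry.} Suppose $\C$ is not a half-space, and take $V=\Sigma$. We claim that the following hold for almost every $x$.
\begin{itemize}
\item The point $y$ is constant along the ray $\{y+e^z(x-y):z\in\R\}$.
\item The function $\lambda$ is smooth in $(x,V)$ near each point of the ray.
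\item Along the ray, $\diver(x-y)=k$, where $k=\hat r$ in Case 1 and $k=1$ in Case 2.
\end{itemize}

In Case 1, almost every $x$ has the form $y+V\lambda$, with $y$ in the relative interior of a face of $\C$ and $\lambda$ in the relative interior of its normal cone. This is an open condition on $(x,V)$, and it holds along the ray. Under this condition, $x-y$ is a linear projection of $x$ of rank $\hat r$ that depends smoothly on $V$. The claim follows.

In Case 2, for almost every $x$, the maximizer $j$ is unique and $a_l'x_0<0$ for all $l\ne j$. These conditions are open, and they imply $\hat r\le1$. They hold at $x_0+tVa_j$ exactly when $t>-\tau$, and these points form the ray. The minimum defining $\tau$ is attained at a unique $l$ for almost every $x$. Otherwise $a_{l'}=c_1a_l+c_2a_j$ for some distinct $l,l',j$ and some $c_1>0$, which would make $a_l$ or $a_{l'}$ redundant. Finally, $x-y=(t+\tau)Va_j$. In the direction $Va_j$, the derivative of $t$ is one and that of $\tau$ is zero. The claim follows.

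The same description shows that $p^{\rm RCC}$ is continuous at $(x,\Sigma)$ for almost every $x$.

\medskip
\emph{Step 2: the limit of the path.} Let $x(\omega)=m^{-1/2}\sum_lw_l$. Fix a sequence of working samples whose covariance matrices converge to $\Sigma$ and for which $x(\omega_0)$ converges to a point $x$ as in Step 1. Define the vector field
\[
b(\cdot)=\Sigma\gamma(\cdot,\Sigma)=c(\cdot)\,\bigl(\cdot-y(\cdot)\bigr),\qquad c=(1+\|\lambda\|^2)^{-1/2}\in(0,1].
\]
Let $\xi$ solve $\dot\xi=b(\xi)$ with $\xi(0)=x$. It is defined on all of $\R$ and traverses the ray. Choose a compact neighborhood of $\xi([-L,L])$ on which $\gamma$ is smooth for all $V$ near $\Sigma$.

Only $K=o(m)$ bounded observations are replaced. The sample covariance matrix is therefore $\Sigma+o(1)$ along the entire path. Leaving out observation $i$ changes it by $O(1/m)$ and changes $x(\omega)$ by $-w_i/\sqrt m$. While $x(\omega)$ is in the neighborhood, a Taylor expansion gives
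\[
S(\omega)=\gamma'x(\omega)-\tr(\Sigma\,\partial_x\gamma)+o(1)=b'\Sigma^{-1}x(\omega)-\diver b+o(1).
\]
Here $\gamma$ and $b$ are evaluated at $x(\omega)$ and $\Sigma$. Moreover $\mu^*=O(1/\kappa)$.

The expected change in $x(\omega)$ in one step, multiplied by $\kappa$, is
\[
\tfrac12\,\E\bigl[(1\mp\gamma'w_I)(1\pm\gamma'W')(W'-w_I)\mid\omega\bigr]+o(1)=\pm b+o(1).
\]
This uses that $w_I$ and $W'$ are conditionally independent, with means $o(1)$ and second moment matrices $\Sigma+o(1)$. Each step has size $O(m^{-1/2})$, so the martingale part has total variance $O(K/m)\to0$. Stop the path when it leaves the neighborhood. The inequalities of Doob and Gronwall show that $x(\omega_l)-\xi(l/\kappa)\to0$ in probability, uniformly in $|l|\le K$. In particular, stopping occurs with vanishing probability. By (\ref{eq:logstep}), $\log\rho_l-\Lambda(l/\kappa)\to0$ in the same sense, where
\begin{equation}
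e^{\Lambda(s)}=\frac{\varphi_\Sigma(\xi(s))}{\varphi_\Sigma(x)}\exp\int_0^s\diver b(\xi(s'))\,ds'\label{eq:Lambda}
\end{equation}
and $\varphi_\Sigma$ is the $N(0,\Sigma)$ density.

\medskip
\emph{Step 3: identifying the limit.} Write $\xi(s)=y+e^z(x-y)$, so that $ds=dz/c(\xi)$. Since $\diver b=ck+\nabla c\cdot(\xi-y)$, the integral in (\ref{eq:Lambda}) equals $kz+\log(c(\xi)/c(x))$. Let $R$ be the distance from $y$ to $\xi$ in the metric $\Sigma^{-1}$. Then
\[
e^{\Lambda(s)}\,ds\ \propto\ \varphi_\Sigma(\xi)\,e^{kz}\,dz\ \propto\ \varphi_\Sigma(\xi)\,R^{k-1}\,dR.
\]
In Case 1, $y'\Sigma^{-1}(x-y)=0$ because $\C$ is a cone. The measure is then proportional to $R^{\hat r-1}e^{-R^2/2}dR$, under which $R^2$ is $\chi^2_{\hat r}$. In Case 2, $\xi=x_0+(R-\tau)\Sigma a_j$ and $a_j'x_0=0$. Then $R-\tau$ is standard normal, truncated to $(-\tau,\infty)$. In both cases $\int e^\Lambda<\infty$ and $p_\infty=p^{\rm RCC}(x,\Sigma)$.

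If $\C$ is a half-space, $b$ is a constant multiple of $\Sigma a_1$. Step 2 applies with a line in place of the ray, and (\ref{eq:Lambda}) gives $p_\infty=1-\Phi(t)=p^{\rm RCC}(x,\Sigma)$.

By the central limit theorem, $x(\omega_0)$ has a nondegenerate normal limit, which satisfies Step 1 almost surely. The normalized mean and the covariance matrix of the full sample differ from those of the working sample by $o_p(1)$. The almost sure representation theorem now yields the joint convergence required in Lemma \ref{lem:limit}, with $p'=p^{\rm RCC}$. \qed

\end{document}
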